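\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\theoremstyle{remark}
\newtheorem*{org}{Organization}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\title{Homology manifolds with convex balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homology manifold whose small metric balls are strictly convex is a topological manifold outside a locally finite set.
No curvature bound is assumed, and geodesics are allowed to branch.
As a consequence, topological manifolds are recognized among spaces with strictly convex balls by the homotopy types of their punctured balls.
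\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{homology $n$-manifold} is a space that has the local homology of $\mathbb R^n$ at every point.
Such a space may have no manifold point at all, and one would like to know which geometric conditions prevent this.
Two well-known questions, due to Busemann \cite{Bu55} and Quinn \cite[Problem 7.2]{Qu06} respectively, are of this kind:

\begin{enumerate}
\item Does the local unique extendability of shortest paths (the defining property of a \emph{G-space}) force a space to be a manifold?
\item Does an upper curvature bound force a homology manifold to be a manifold away from a discrete set?
\end{enumerate}

Lytchak--Nagano \cite{LN22} answered (2) affirmatively for locally CAT($\kappa$) spaces, after work of Thurston \cite{Th96} in low dimensions.
Fujioka--Gu \cite{FGtop} did the same for nonpositive curvature in the sense of Busemann.
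Both proofs rest on a theory of strainers, and hence on angles and on estimates that hold at all small scales (see also \cite{LN19,FGgeo}).

For (1), Fujioka--Gu \cite{FGconv} recently showed that one can do without such estimates: a G-space is a manifold as soon as its small balls are convex.
Their argument finds a single manifold point and then appeals to the topological homogeneity of a G-space, which is lost when geodesics branch.
They suggested that there should be a theory of singular spaces with strictly convex balls \cite[Remark 3.8]{FGconv}.
We prove the regularity theorem for such spaces.
It shows that the answer to (2) does not depend on curvature.

\begin{thm}\label{thm:main}
Let $X$ be a locally compact geodesic space with strictly convex balls.
If $X$ is a homology $n$-manifold, then the set $E$ of its non-manifold points is locally finite.
Moreover, $E$ is empty for $n\le3$, and for $n\ge4$ it consists exactly of the points whose links are not simply connected.
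\end{thm}

The terminology is as follows.
A closed metric ball $W$ is \emph{good} if it is compact and
\begin{equation}\label{eq:conv}
d(p,z)<\max\{d(p,x),d(p,y)\}
\end{equation}
whenever $p,x,y\in W$, $x\neq y$, and $z$ is an interior point of a shortest path from $x$ to $y$.
We say that $X$ \emph{has strictly convex balls} if every point is the center of a good ball.
The \emph{link} of a point is the homotopy type of a small punctured ball around it.

No modulus of convexity is required in \eqref{eq:conv}.
Among locally compact spaces, the condition holds for locally CAT($\kappa$) spaces, locally Busemann convex spaces, reversible Finsler manifolds, and the uniformly convex spaces of \cite{Fo04,Ke14}.
The conclusion is sharp in every dimension $n\ge4$: the cone over a suitably rescaled Riemannian homology sphere is CAT($0$), and its vertex is not a manifold point unless the homology sphere is simply connected.

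The proof has three steps.
First, the Helly argument of \cite{FGconv} gives a dense set of manifold points.
Second, we show that for every $x$ the function $d(x,\cdot)$ is a fibration on a small punctured ball around $x$.
Under a curvature bound, this comes from the behavior of the metric under rescaling at $x$.
We use a finite combinatorial datum instead, the \emph{type} of a point, which records the groups of distant points that can be approached simultaneously from it.
The semicontinuity of the type is all that is needed; see Lemma \ref{lem:type}.
Third, we fill loops in the fibers with two-dimensional disks, obtained by minimizing weighted maxima of distance functions.
For $n\ge5$ this yields the disjoint disks property, and the theorems of Edwards and Quinn apply.
For $n=3,4$ we show directly that the fibers are manifolds.
In particular, no induction on the length of a strainer is needed.

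The theorem gives the following recognition criterion, in which neither finite-dimensionality nor the extendability of geodesics is assumed.

\begin{cor}\label{cor:rec}
A locally compact geodesic space with strictly convex balls is a topological manifold if and only if all of its links are homotopy equivalent to one and the same noncontractible space.
\end{cor}

The proof also bounds the number of singular points by a covering number at a single scale.

\begin{cor}\label{cor:num}
Let $X$ be a homology manifold as in Theorem \ref{thm:main}.
If $\bar B(o,10r)$ is good and is covered by $\nu$ sets of diameter at most $r$, then $B(o,r)$ contains at most $2^{2^\nu}$ non-manifold points.
\end{cor}

Finally, we obtain a stability theorem.

\begin{cor}\label{cor:lim}
Let $M_j$ be closed Riemannian or reversible Finsler $n$-manifolds whose injectivity radii have a common positive lower bound.
Suppose that they converge in the Gromov--Hausdorff sense to a compact space $X$ with strictly convex balls.
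Then $X$ is a topological manifold, homeomorphic to $M_j$ for all large $j$.
\end{cor}

\begin{rem}
Theorem \ref{thm:main} and Corollary \ref{cor:rec} extend \cite[Theorem 1.2]{LN22}, the equivalence of (1) and (3) in \cite[Theorem 1.1]{LN22}, and \cite[Theorems 1.1 and 1.2]{FGtop} in the setting of geodesic spaces.
Under an upper bound on sectional curvature, Corollary \ref{cor:lim} is contained in \cite[Theorem 1.3]{LN22}.
We make no claim about G-spaces whose balls are not convex, nor about the spaces with convex bicombings treated in \cite{FGtop}, where geodesics need not be unique.
\end{rem}

\begin{rem}
Several ideas are borrowed.
Section \ref{sec:pt} repeats the argument of \cite{FGconv}, which builds on Berestovskii \cite{Be77} and Ivanov \cite{Iv14}.
The plan of combining a fibration with the disjoint disks property is that of \cite{LN22}.
Lemma \ref{lem:level} is a version with a parameter of an argument of Thurston \cite{Th96}, based on \cite{Mi90}.
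Lemma \ref{lem:bary} is modeled on Kleiner's barycentric simplices \cite{Kl99}, and Proposition \ref{prop:ddp} adapts Daverman's argument for products with a line \cite{Da81}.
\end{rem}

\begin{org}
Section \ref{sec:pre} contains the elementary properties of good balls and the topological results that we quote.
Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:prf}.
\end{org}

\section{Preliminaries}\label{sec:pre}

Throughout, $X$ is a locally compact geodesic space with strictly convex balls and with more than one point.
We write $B(p,r)$ and $\bar B(p,r)$ for open and closed balls, and $D$ for the closed $2$-disk.
Dimension means covering dimension.
All maps are continuous, and all approximations are uniform.

\subsection{Convex balls}\label{sec:conv}

Let $W=\bar B(o,R)$ be a good ball.
By \eqref{eq:conv}, $W$ is convex, and so is its intersection with any ball centered in $W$.
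Every closed ball contained in $W$ is again good.

Shortest paths between points of $W$ are unique.
Indeed, suppose that two of them, from $a$ to $b$, pass through different points $m,m'$ at the same time.
Then an interior point of a shortest path from $m$ to $m'$ is strictly closer than $m$ to both $a$ and $b$, which violates the triangle inequality.
We denote the shortest path from $x$ to $y$ by $xy$, and its constant speed parametrization by $\gamma_{xy}:[0,1]\to W$.
By compactness, $\gamma_{xy}$ depends continuously on $x$ and $y$.
Hence nonempty convex subsets of $W$ are contractible, and $X$ is locally contractible.

Let $x\in B(o,R)$.
Contracting along shortest paths to $x$, we see that the inclusion $B(x,\rho)\setminus\{x\}\to W\setminus\{x\}$ is a homotopy equivalence for all small $\rho$.
Thus the link of $x$ is well defined and is represented by $W\setminus\{x\}$.
Its reduced homology in degree $k-1$ is $H_k(X,X\setminus\{x\})$.
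At a manifold point of dimension $n$ the link is $S^{n-1}$, because punctured metric balls and punctured Euclidean balls can be nested alternately.

We say that $W$ has the \emph{extension property} if, for any distinct $x,y\in B(o,R)$, there is $w$ with $d(o,w)=R$ and $y\in xw$.
This property passes to closed balls contained in $B(o,R)$.
We call $X$ \emph{extendable} if every point is the center of a good ball with the extension property.

\begin{lem}\label{lem:ext}
If no link of $X$ is contractible, then every good ball has the extension property.
In particular, this holds if $X$ is a homology manifold.
\end{lem}

\begin{proof}
Among the points $w\in W$ with $y\in xw$, choose one farthest from $x$.
Then no path $xw'$ with $w'\in W\setminus\{w\}$ passes through $w$.
Hence $W\setminus\{w\}$ contracts to $x$ along shortest paths.
Since the link of $w$ is not contractible, $w$ cannot lie in $B(o,R)$.
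\end{proof}

\subsection{Homology manifolds}\label{sec:hom}

In the definition of a homology manifold we use integral singular homology.
By an \emph{ANR} we mean a locally compact, separable, finite-dimensional, locally contractible metric space.

For auxiliary spaces we use $\mathbb Z_2$ coefficients and \v Cech cohomology with compact supports $H_c^*$.
A finite-dimensional, locally compact, separable metric space is a \emph{cohomology $m$-manifold} if it has the following property: for every point $y$, every open $U\ni y$, and every sufficiently small open $U'\ni y$, the map $H^k_c(U')\to H^k_c(U)$ has rank one for $k=m$ and vanishes otherwise.
We need the following facts; see \cite[Sections V.9 and V.16]{Bre97}.
\begin{itemize}
\item An ANR homology $m$-manifold is a cohomology $m$-manifold.
\item A cohomology manifold of dimension at most two is a topological manifold.
\item If an ANR $Y$ is a cohomology $m$-manifold, $U\subset Y$ is open, and $T\subset Y$ is closed, then there are natural isomorphisms
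\begin{equation}\label{eq:dual}
H_k(U,U\setminus T)\cong H_c^{m-k}(U\cap T).
\end{equation}
\end{itemize}
By \eqref{eq:dual}, a closed set $T$ with $\dim T\le m-2$ is nowhere dense and separates no connected open set.
Consequently, every map from a finite graph to $Y$ can be approximated by maps missing $T$.

A space has the \emph{disjoint disks property} if any two maps from $D$ into it can be approximated by maps with disjoint images.
The next theorem combines Quinn's resolution theorem \cite{Qu83,Qu87} with Edwards' approximation theorem \cite{Ed80,DH07}.

\begin{thm}\label{thm:eq}
Let $Y$ be a connected ANR homology $n$-manifold with $n\ge5$.
If $Y$ has the disjoint disks property and contains a manifold point, then it is a topological manifold.
\end{thm}

\subsection{Fibrations and Helly's theorem}

A map $g:Y\to I$ has \emph{locally uniformly contractible fibers} if every neighborhood $U$ of a point contains a neighborhood $V$ of that point such that each nonempty set $V\cap g^{-1}(t)$ is contractible in $U\cap g^{-1}(t)$.
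The first assertion below is due to Ungar \cite{Un69}.
The second goes back to \cite{DyH58,Fe91} and uses the Poincar\'e conjecture when the fibers have dimension three.
See \cite[Theorems 4.5 and 4.8]{LN22}.

\begin{thm}\label{thm:fib}
Let $g$ be a proper open surjection from an ANR onto an open interval, with locally uniformly contractible fibers.
Then $g$ is a Hurewicz fibration.
If the fibers are closed manifolds, then $g$ is a trivial bundle.
\end{thm}

We also use Ivanov's theorem \cite[Theorem 1.1]{Iv14} in the following form.

\begin{thm}\label{thm:hel}
Let $C$ be a compact uniquely geodesic space of dimension at most $n$.
A finite family of convex subsets of $C$ with empty intersection has a subfamily of at most $n+1$ members with empty intersection.
\end{thm}

\section{Proof}\label{sec:prf}

In Sections \ref{sec:pt} and \ref{sec:reg} we assume only that $X$ is extendable.
The homology manifold assumption enters in Section \ref{sec:lev}.

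\subsection{Manifold points}\label{sec:pt}

Let $W$ be a good ball, $C\subset W$ a compact convex set, and $a=(a_0,\dots,a_k)$ a list of points of $W$.
Denote by $P(C,a)$ the set of $y\in C$ for which there is no $y'\in C\setminus\{y\}$ with $d(a_i,y')\le d(a_i,y)$ for all $i$.

\begin{lem}\label{lem:par}
The set $P(C,a)$ is compact and embeds in $\mathbb R^k$.
\end{lem}

\begin{proof}
Suppose that $y\in C$ is excluded from $P(C,a)$ by $y'$.
The midpoint of $yy'$ is strictly closer than $y$ to every $a_i$, so it excludes all points near $y$.
This proves compactness.
If two distinct points of $C$ have the same distances to $a_1,\dots,a_k$, then comparing their distances to $a_0$ shows that one of them excludes the other.
Hence $(d(a_i,\cdot))_{i=1}^k$ is injective on $P(C,a)$.
\end{proof}

\begin{prop}\label{prop:pt}
If $X$ is extendable, then it is locally an ANR and its manifold points are dense.
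\end{prop}

\begin{proof}
Let $\bar B(o,10r)$ be a good ball with the extension property, and put $C=\bar B(o,r)$.
Choose a finite $r$-net $\{p_i\}$ in the sphere of radius $10r$ around $o$.
Given distinct $x,y\in C$, extend $yx$ beyond $x$ to a point $w$ of this sphere, and take $p_i$ with $d(p_i,w)\le r$.
Since $d(p_i,y)\ge9r$, \eqref{eq:conv} gives
\begin{equation}\label{eq:ori}
d(p_i,x)<d(p_i,y).
\end{equation}
So the functions $d(p_i,\cdot)$ embed $C$ in a Euclidean space, and $X$ is locally an ANR.

Every nonempty open set contains a nonempty open subset of least dimension.
We may therefore choose $C$, inside any prescribed open set, so that $C$ and all its nonempty open subsets have the same dimension $n$.
For $x\in C$, the sets
\[\bigl(C\cap\bar B(p_i,d(p_i,x))\bigr)\setminus\{x\}\]
are convex by \eqref{eq:conv}, and their intersection is empty by \eqref{eq:ori}.
By Theorem \ref{thm:hel}, $x\in P(C,a)$ for a list $a$ of at most $n+1$ net points.
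Thus finitely many closed sets $P(C,a)$ cover $C$, and one of them contains a nonempty open subset $U$ of $X$.
By Lemma \ref{lem:par}, $U$ embeds in $\mathbb R^n$.
An $n$-dimensional subset of $\mathbb R^n$ has an interior point \cite[Theorem IV.3]{HW41}, so $U$ contains a manifold point.
\end{proof}

\subsection{Regular points}\label{sec:reg}

Fix a good ball $W=\bar B(o,10r)$ with the extension property.
Put $B=B(o,r)$ and $\Sigma=\{\theta\mid d(o,\theta)=10r\}$.
For distinct $x,y\in B$, the set
\[A(x,y):=\{\theta\in\Sigma\mid y\in x\theta\}\]
is nonempty and compact.
It can be large, since geodesics may branch.

\begin{dfn}\label{dfn:reg}
A compact set $Q\subset\Sigma$ is \emph{approachable} from $y\in B$ if there is $q\in W$ such that $d(\theta,q)<d(\theta,y)$ for all $\theta\in Q$.
A point $z\in B\setminus\{x\}$ is \emph{$x$-regular} if $A(x,z)$ is approachable from $z$.
\end{dfn}

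Fix a cover of $\Sigma$ by $\nu$ compact subsets of diameter at most $r$, and let $\mathcal Q$ be the finite family of their nonempty unions.
The \emph{type} of $y\in B$ is
\[\tau(y):=\{Q\in\mathcal Q\mid\text{$Q$ is approachable from $y$}\}.\]
The following lemma takes the place of all infinitesimal arguments.

\begin{lem}\label{lem:type}
Let $x\in B$.
\begin{enumerate}
\item If $z\in B\setminus\{x\}$ and $\tau(x)\subset\tau(z)$, then $z$ is $x$-regular.
\item There is $\epsilon>0$ such that $\bar B(x,\epsilon)\subset B$ and every point of $B(x,\epsilon)\setminus\{x\}$ is $x$-regular.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Q\in\mathcal Q$ be the union of those members of the cover that meet $A(x,z)$.
For each $\theta'\in Q$ there is $\theta\in A(x,z)$ with
\[d(\theta',\theta)\le r<d(\theta',x).\]
Since $z$ is an interior point of $x\theta$, \eqref{eq:conv} gives $d(\theta',z)<d(\theta',x)$.
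Thus $Q$ is approachable from $x$, by means of the point $z$.
By assumption $Q$ is then approachable from $z$, and so is its subset $A(x,z)$.

(2) For a fixed compact $Q$, approachability from $y$ is an open condition on $y$.
As $\mathcal Q$ is finite, $\tau(x)\subset\tau(z)$ for all $z$ near $x$.
\end{proof}

Fix $x\in B$ and write $f:=d(x,\cdot)$ and $S_t:=f^{-1}(t)$.

\begin{lem}\label{lem:out}
Let $z$ be $x$-regular.
There are $q\in W$ and an open ball $N\subset B\setminus\{x\}$ centered at $z$ such that, for every $y\in N$,
\begin{enumerate}
\item $d(\theta,q)<d(\theta,y)$ for all $\theta\in A(x,y)\cup A(x,z)$;
\item $f$ is strictly increasing along the path from $y$ to $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $q$ from Definition \ref{dfn:reg}.
If $y_k\to z$, then every limit of points of $A(x,y_k)$ lies in $A(x,z)$.
Hence (1) holds for $y$ near $z$, by compactness.

For (2), choose $\theta\in A(x,y)$ and let $y'\in yq\setminus\{y\}$.
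By (1) and \eqref{eq:conv} we have $d(\theta,y')<d(\theta,y)$, and therefore
\[f(y')\ge d(x,\theta)-d(\theta,y')>d(x,\theta)-d(\theta,y)=f(y).\]
If $y''$ is an interior point of $yy'$, then $f(y'')<\max\{f(y),f(y')\}=f(y')$.
\end{proof}

Take $\epsilon$ as in Lemma \ref{lem:type}, a point $z\in B(x,\epsilon)\setminus\{x\}$, and $q,N$ as in Lemma \ref{lem:out}.
Choose an open interval $J\ni f(z)$ contained in $(0,\min\{\epsilon,f(q)\})$, and shrink $N$ so that $f(N)\subset J$.
For $y\in N$, the function $f$ increases strictly along the broken path $xy\cup yq$.
We can thus define
\begin{equation}\label{eq:pi}
\pi:N\times J\to W,\qquad \{\pi(y,t)\}=(xy\cup yq)\cap S_t.
\end{equation}
This map is continuous, because the path depends continuously on $y$ and the intersection point is unique.
It satisfies $f(\pi(y,t))=t$ and $\pi(y,f(y))=y$.
We keep this notation until the end of Section \ref{sec:high}.

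\begin{prop}\label{prop:fib}
The map $f:B(x,\epsilon)\setminus\{x\}\to(0,\epsilon)$ is a proper open surjection with locally uniformly contractible fibers.
In particular, it is a Hurewicz fibration, and each $S_t$ with $0<t<\epsilon$ is a compact ANR homotopy equivalent to the link of $x$.
\end{prop}

\begin{proof}
Properness is clear, and surjectivity follows from the extension property.
The map is open since $\pi(z,\cdot)$ is a local section through the arbitrary point $z$.
If $V$ is a small ball around $z$, then $(y,s)\mapsto\pi(\gamma_{yz}(s),t)$ contracts $V\cap S_t$ within $S_t$.
By the continuity of $\pi$, these contractions stay in any prescribed neighborhood of $z$ once $V$ is small enough.
Now apply Theorem \ref{thm:fib}.
\end{proof}

\subsection{Level sets}\label{sec:lev}

We shall apply the same homological argument twice, to $f$ and to a function on $S_t$, so we formulate it abstractly.
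Let $Y$ be an ANR that is a cohomology $m$-manifold, $m\ge1$, and let $e\in Y$.
We call a proper map $G:Y\to[0,b)$ with $G^{-1}(0)=\{e\}$ \emph{radial} if there is a homotopy $\Phi:Y\times[0,1]\to Y$ from the identity to the constant map $e$, fixing $e$, such that
\begin{equation}\label{eq:rad}
G(\Phi(y,s))<G(y)\qquad\text{for all $y\neq e$ and $s>0$}.
\end{equation}
Put $K_a=\{G\le a\}$, $V_a=\{G<a\}$, and $L_a=\{G=a\}$.

\begin{lem}\label{lem:level}
Let $G$ be radial, $y_0\neq e$, and $U$ an open neighborhood of $y_0$.
For every sufficiently small open neighborhood $U'$ of $y_0$ and all $a$ sufficiently close to $G(y_0)$, the map
\[H_c^k(L_a\cap U')\to H_c^k(L_a\cap U)\]
has rank one for $k=m-1$ and vanishes otherwise.
In particular, $G$ is open on $Y\setminus\{e\}$, and $L_a$ is a cohomology $(m-1)$-manifold for $0<a<b$.
\end{lem}

\begin{proof}
Put $a_0=G(y_0)$.
We first show that, for small $U'$ and for $a$ close to $a_0$,
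\begin{enumerate}
\item the map $H_c^*(K_a\cap U')\to H_c^*(K_a\cap U)$ is zero;
\item the set $V_a\cap U'$ is nonempty and contractible in $V_a\cap U$.
\end{enumerate}

For (1), choose $\chi:Y\to[0,1]$ with compact support in $U$ and with $\chi(y_0)>0$.
After multiplying $\chi$ by a small constant, the maps $h_s(y)=\Phi(y,s\chi(y))$ preserve $U$.
They form a proper homotopy of $K_a\cap U$ for every $a$, starting at the identity.
By \eqref{eq:rad}, the compact set $h_1(K_{a_0})$ misses $y_0$.
Hence $h_1(K_a)$ misses $U'$ if $U'$ is small and $a$ is close to $a_0$.
Then $h_1^*$, which is the identity of $H_c^*(K_a\cap U)$, factors through the restriction to $(K_a\cap U)\setminus U'$.
This restriction kills the classes that come from $U'$.

For (2), choose $s>0$ with $\Phi(\{y_0\}\times[0,s])\subset U$, and $a_1<a_0$ with $G(\Phi(y_0,s))<a_1$.
The point $\Phi(y_0,s)$ has a neighborhood $O$ that is contractible in $V_{a_1}\cap U$.
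If $U'$ is small and $a>a_1$, then $\Phi$ deforms $V_a\cap U'$ into $O$ within $V_a\cap U$.
Finally, $U'$ contains points with $G<a_0$ by \eqref{eq:rad}, so it meets $V_a$ for $a$ close to $a_0$.

The exact sequence of the pair $(K_a\cap U,L_a\cap U)$ and duality in $V_a\cap U$ give an exact sequence, natural in $U$:
\[H_c^k(K_a\cap U)\to H_c^k(L_a\cap U)\to H_{m-1-k}(V_a\cap U)\to H_c^{k+1}(K_a\cap U).\]
Take $U_3\subset U_2\subset U_1\subset U$ so that each consecutive pair satisfies (1) and (2).
If a class in $H_c^k(L_a\cap U_2)$ has zero image in $H_{m-1-k}(V_a\cap U_1)$, then over $U_1$ it comes from $K_a$, and so it vanishes over $U$ by (1).
By (2), the image of $H_c^k(L_a\cap U_2)$ in $H_{m-1-k}(V_a\cap U_1)$ has rank at most one for $k=m-1$ and is zero otherwise.
This gives the upper bound on the rank, with $U'=U_2$.
On the other hand, by (1), the class of a point of $V_a\cap U_3$ lifts to $H_c^{m-1}(L_a\cap U_2)$.
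The lift is nonzero over $U$, since its image in $H_0(V_a\cap U)$ is the class of a point.

In particular, $L_a$ meets $U$ for all $a$ near $a_0$, so $G$ is open at $y_0$.
Taking $a=a_0$ gives the last assertion.
\end{proof}

\begin{lem}\label{lem:three}
If $m=3$ and $Y$ admits a radial function, then $Y$ is homeomorphic to $\mathbb R^3$.
\end{lem}

\begin{proof}
The map $G:Y\setminus\{e\}\to(0,b)$ is proper and open, hence onto.
By Lemma \ref{lem:level}, each fiber $L_a$ is a closed surface.
Since $\Phi$ contracts both $K_a$ and $V_a$, we have
\[\tilde H^k(L_a)\cong H_c^{k+1}(V_a)\cong H_{2-k}(V_a).\]
Thus $L_a$ is a $2$-sphere.

We check that the fibers are locally uniformly contractible.
Let $U$ be a neighborhood of $y_0\neq e$.
By the case $k=0$ of Lemma \ref{lem:level}, we may shrink $U$ so that it contains no entire fiber.
Apply the lemma twice, together with Poincar\'e duality on $L_a$.
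We obtain neighborhoods $U''\subset U'\subset U$ of $y_0$ such that, for each fiber $L_a$ meeting $U''$, the set $L_a\cap U''$ lies in a single component $P$ of $L_a\cap U'$, and $H_1(P)\to H_1(L_a\cap U)$ is zero.
By Alexander duality in the sphere $L_a$, the nonempty set $L_a\setminus U$ lies in a single component $F$ of $L_a\setminus P$.
The open set $L_a\setminus F$ is connected and has connected complement, so it is an open disk.
It contains $L_a\cap U''$ and is contained in $U$, as required.

By Theorem \ref{thm:fib}, $G$ is a trivial $S^2$-bundle over $(0,b)$.
Hence $Y$ is the open cone over $S^2$.
\end{proof}

From now on, unless stated otherwise, $X$ is a homology $n$-manifold.
By Lemma \ref{lem:ext}, all of the above applies to it.
The function $f$ is radial on $B(x,\epsilon)$, with $\Phi(y,s)=\gamma_{yx}(s)$.
Thus each $S_t$ with $0<t<\epsilon$ is a compact ANR and a cohomology $(n-1)$-manifold.

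\subsection{Low dimensions}\label{sec:low}

For $n\le2$, $X$ is a manifold by Section \ref{sec:hom}.
For $n=3$, it is a manifold by Lemma \ref{lem:three} applied to $f$.

\begin{prop}\label{prop:four}
If $n=4$, then $S_t$ is a closed $3$-manifold for $0<t<\epsilon$, and $B(x,\epsilon)$ is homeomorphic to the open cone over $S_t$, with vertex $x$.
\end{prop}

\begin{proof}
Let $z\in S_t$, with $q,N,\pi$ as in \eqref{eq:pi}.
Choose $\theta\in A(x,z)$ and put
\[G(y):=d(\theta,y)-d(\theta,z),\qquad y\in S_t.\]
By the triangle inequality and the uniqueness of $x\theta$, we have $G\ge0$, with equality only at $z$.
Since $S_t$ is compact, the open subset $Y=\{G<b\}$ of $S_t$ lies in $N$ for small $b>0$, and $G:Y\to[0,b)$ is proper.

Define $\Phi(y,s)=\pi(\gamma_{yz}(s),t)$.
Let $y\neq z$ and $s>0$, and write $w=\gamma_{yz}(s)\in N$.
By \eqref{eq:conv},
\[f(w)\le t,\qquad d(\theta,w)<d(\theta,y).\]
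The first inequality shows that $\Phi(y,s)$ lies on $wq$.
By Lemma \ref{lem:out}(1) and \eqref{eq:conv}, $d(\theta,\cdot)\le d(\theta,w)$ on this path.
Therefore $G(\Phi(y,s))<G(y)$, so $\Phi$ takes values in $Y$ and $G$ is radial.
By Lemma \ref{lem:three}, $z$ is a manifold point of $S_t$.

Thus all fibers in Proposition \ref{prop:fib} are closed $3$-manifolds.
By Theorem \ref{thm:fib}, $f$ is a trivial bundle over $(0,\epsilon)$, which gives the cone structure.
\end{proof}

\subsection{High dimensions}\label{sec:high}

We first construct maps with low-dimensional images in the spheres $S_t$.

\begin{lem}\label{lem:bary}
Let $K$ be a finite polyhedron of dimension at most $k$, and let $t\in J$.
Every map $\phi:K\to S_t\cap N$ can be approximated by maps $\psi:K\to S_t$ with $\dim\psi(K)\le k$.
\end{lem}

\begin{proof}
For small $\delta>0$, put $\phi^+(u)=\pi(\phi(u),t+\delta)$.
The distance $\eta$ between $\phi^+$ and $\phi$ tends to zero with $\delta$.
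Triangulate $K$ so that the image of every simplex under $\phi^+$ has diameter less than $\delta$, and put $a_v=\phi^+(v)$ for each vertex $v$.
For $u\in K$ with barycentric coordinates $\lambda_v$, define
\[g_u(y):=\max_v\lambda_v\,d(a_v,y),\qquad y\in W.\]
By \eqref{eq:conv}, the value of $g_u$ at an interior point of a shortest path is less than the larger of its values at the endpoints.
Hence $g_u$ has a unique minimum point $\psi(u)$ on the compact convex set $C=\bar B(x,t)$, and $\psi$ is continuous.

Let $w$ be a vertex for which $\lambda_w$ is largest.
Since $a_w$ is at distance at least $\delta$ from $C$,
\[g_u(a_w)<\lambda_w\delta\le g_u(\psi(u)).\]
So $g_u<g_u(\psi(u))$ on the interior of the path from $\psi(u)$ to $a_w$.
This path therefore leaves $C$ immediately, which shows that $\psi(u)\in S_t$.
Furthermore,
\[\lambda_w\,d(a_w,\psi(u))\le g_u(\psi(u))\le g_u(\phi(u))\le\lambda_w(\delta+\eta).\]
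As $d(a_w,\phi(u))\le\delta+\eta$, the map $\psi$ is $2(\delta+\eta)$-close to $\phi$.

Finally, let $\sigma$ be a simplex and let $a$ list the points $a_v$ for the vertices of $\sigma$.
The uniqueness of the minimum point gives $\psi(\sigma)\subset P(C,a)$.
Thus $\dim\psi(\sigma)\le k$ by Lemma \ref{lem:par}, and the sum theorem completes the proof.
\end{proof}

\begin{prop}\label{prop:ddp}
If $n\ge5$, then $N$ has the disjoint disks property.
\end{prop}

\begin{proof}
We use two facts, valid for every $t\in J$.

(a) \emph{A map from a finite polyhedron of dimension at most two to $S_t\cap N$, and a map from a finite graph to $S_t\cap N$, can be approximated by maps into $S_t\cap N$ with disjoint images.}
Indeed, by Lemma \ref{lem:bary} we may assume that the first image has dimension at most two.
Since $S_t$ is a cohomology manifold of dimension at least four, the graph can be moved off it (Section \ref{sec:hom}).

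(b) \emph{Let $\psi:D\to N$ and $\Gamma=\psi^{-1}(S_t)$.
Every map $\Gamma\to S_t$ sufficiently close to $\psi|_\Gamma$ extends to a map $\psi':D\to N$ that is close to $\psi$, satisfies $f\circ\psi'=f\circ\psi$, and equals $\psi$ outside a prescribed neighborhood of $\Gamma$.}
To see this, extend the given map to a small neighborhood of $\Gamma$, using that $N$ is an ANR.
Interpolate between this extension and $\psi$ along shortest paths by means of a cutoff function.
Then apply $\pi(\cdot,f\circ\psi)$.

Let $\phi_1,\phi_2:D\to N$ be given.
Approximate $f\circ\phi_i$ by a function $h_i$ that is linear on the simplices of a triangulation of $D$ and takes distinct values at the vertices.
Replacing $\phi_i$ with $\pi(\phi_i,h_i)$, we may assume that $f\circ\phi_i=h_i$.
Each level set $\Gamma_i(t)=h_i^{-1}(t)$ is a finite graph, possibly empty.
Call $t$ \emph{generic} if it is not the value of $h_1$ or $h_2$ at a vertex.
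In that case $\Gamma_i(t)$ is a properly embedded, bicollared $1$-manifold.

Fix a small $\eta>0$.
An \emph{$i$-lift} is a map $\psi:D\to N$ with $f\circ\psi=h_i$ whose distance from $\phi_i$ is less than $\eta$.
Two lifts are \emph{disjoint over} a compact interval $I$ if their images have no common point in $f^{-1}(I)$.
This property persists under small perturbations of the lifts and small enlargements of $I$.

\emph{Step 1: disjointness over short intervals.}
By (a) and (b), for every $t\in J$ there are a $1$-lift and a $2$-lift that are disjoint over $\{t\}$, and hence over a neighborhood of $t$.
By compactness, there are generic values $t_0<\dots<t_l$ in $J$ such that $(t_0,t_l)$ contains the images of $h_1$ and $h_2$, and lifts $\psi_1^j,\psi_2^j$ that are disjoint over $[t_{j-1},t_j]$ for $1\le j\le l$.

For $1\le j<l$, use (a) and (b) to perturb $\psi_1^{j+1}$ and $\psi_2^j$ so that they are disjoint over $[t_j,s_j]$ for some generic $s_j\in(t_j,t_{j+1})$.
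Take the perturbations small enough to keep all earlier disjointness properties.
Put $s_0=t_0$ and $s_l=t_l$.
We shall use $\psi_1^j$ over $[t_{j-1},t_j]$ and $\psi_2^j$ over $[s_{j-1},s_j]$.
By construction, any $1$-lift and any $2$-lift in this list are disjoint over the intersection of their intervals.
Note that the two families switch lifts at different levels.

\emph{Step 2: switching lifts.}
Let $t=t_j$ with $1\le j<l$.
Join the restrictions of $\psi_1^j$ and $\psi_1^{j+1}$ to $\Gamma_1(t)$ by the homotopy
\[\Theta:\Gamma_1(t)\times[0,1]\to S_t,\qquad \Theta(u,s)=\pi\bigl(\gamma_{\psi_1^j(u)\psi_1^{j+1}(u)}(s),t\bigr).\]
By the convexity of balls and the continuity of $\pi$, we have $d(\Theta(u,s),\phi_1(u))<\eta'$, where $\eta'\ge\eta$ is independent of the choices made and tends to zero with $\eta$.
In particular, $\Theta$ takes values in $N$ if $\eta$ is small.

By (a), we can perturb $\Theta$ and the restriction of $\psi_2^j$ to $\Gamma_2(t)$ so that their images are disjoint.
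By (b), the new restriction and the two ends of the new $\Theta$ extend to perturbations of $\psi_2^j$, $\psi_1^j$, and $\psi_1^{j+1}$.
We choose these perturbations to be supported near the level $t$, away from all other switching levels, and small enough to preserve the conclusion of Step 1.
Do this at every level $t_j$, and at every level $s_j$ with the roles of the two disks exchanged, for $1\le j<l$.

\emph{Step 3: gluing.}
Cut $D$ along the $1$-manifolds $\Gamma_1(t_j)$ and insert the collars $\Gamma_1(t_j)\times[0,1]$.
The result is a disk $D_1$, and the map $\kappa_1:D_1\to D$ that collapses the collars is a uniform limit of homeomorphisms.
Define $\Psi_1:D_1\to N$ by $\psi_1^j$ on $h_1^{-1}([t_{j-1},t_j])$ and by the homotopies of Step 2 on the collars.
Define $D_2$, $\kappa_2$, and $\Psi_2$ in the same way, using the levels $s_j$.

The images of $\Psi_1$ and $\Psi_2$ are disjoint: at the switching levels by Step 2, and at all other levels by Step 1.
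Moreover, $\Psi_i$ is $\eta'$-close to $\phi_i\circ\kappa_i$.
Composing $\Psi_i$ with the inverse of a homeomorphism close to $\kappa_i$, we obtain the desired approximations.
\end{proof}

\subsection{Conclusion}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $n\le3$ was settled in Section \ref{sec:low}, so let $n\ge4$.
Given $x\in X$, carry out the constructions of Section \ref{sec:reg} with $o=x$.
We claim that $B(x,\epsilon)\setminus\{x\}$ is a manifold.
For $n=4$, this is contained in Proposition \ref{prop:four}.
For $n\ge5$, each of its points lies in a ball $N$ as above.
This ball is a connected ANR homology manifold and contains a manifold point, by Proposition \ref{prop:pt}.
It has the disjoint disks property by Proposition \ref{prop:ddp}, so it is a manifold by Theorem \ref{thm:eq}.
This proves the claim, and hence the local finiteness of $E$.

If $x\notin E$, then its link is $S^{n-1}$.
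Conversely, suppose that the link of $x$ is simply connected.
For $n=4$, the closed $3$-manifold $S_t$ is then simply connected by Proposition \ref{prop:fib}.
By the Poincar\'e conjecture it is a sphere, and $x\notin E$ by Proposition \ref{prop:four}.

For $n\ge5$, every map $\phi:D\to B(x,\epsilon)$ can be approximated by maps missing $x$.
Indeed, let $\rho>0$ be small, and take a compact polyhedral neighborhood of $\phi^{-1}(x)$ in $D$ that is mapped into $B(x,\rho)$.
Since $B(x,\rho)\setminus\{x\}$ is connected and simply connected, we can redefine $\phi$ on this neighborhood, relative to its frontier, so that it takes values in the punctured ball.
General position in the manifold $B(x,\epsilon)\setminus\{x\}$ now shows that $B(x,\epsilon)$ has the disjoint disks property.
Theorem \ref{thm:eq} gives $x\notin E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rec}]
All links of an $n$-manifold are $S^{n-1}$.
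Conversely, suppose that all links are equivalent and noncontractible.
By Lemma \ref{lem:ext} and Proposition \ref{prop:pt}, there is a manifold point, of some dimension $n$.
Hence every link is $S^{n-1}$.
Then $X$ is a homology $n$-manifold, and $E$ is empty by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:num}]
We may assume that $n\ge4$.
Use the notation of Section \ref{sec:reg}, with the cover of $\Sigma$ induced by the closures of the given sets.
There are at most $2^{2^\nu}$ types.
By Lemma \ref{lem:type}(1) and Theorem \ref{thm:main}, it suffices to show that an $x$-regular point $z$ has simply connected link.

Take $q$ and $N$ from Lemma \ref{lem:out}.
For $p\in\{x,q\}$, the set
\[O_p:=\{y\in W\mid z\notin yp\}\]
is open in $W$ and contracts to $p$ along shortest paths.
These two sets cover $W\setminus\{z\}$.
Otherwise there would be $y\neq z$ with $z\in yx\cap yq$, and sliding $y$ toward $z$ we may assume that $y\in N$.
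Then $z\in yx$ gives $f(z)<f(y)$, whereas $z\in yq$ gives $f(z)>f(y)$.

By van Kampen's theorem, a connected union of two simply connected open sets has free fundamental group.
Since $W\setminus\{z\}$ has the homology of $S^{n-1}$, this group is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lim}]
Let $\rho>0$ be a lower bound for the injectivity radii.
Any two distinct points of $X$ at distance less than $\rho$ lie on a limit of shortest paths of length $\rho$, starting at the first point.
So every good ball of radius less than $\rho/2$ has the extension property.
By Proposition \ref{prop:pt}, $X$ is a compact ANR.
Small balls in $X$ and in the $M_j$ are contractible, up to a common radius.
By Petersen's construction \cite{Pe90}, the Gromov--Hausdorff approximations can be chosen to be homotopy equivalences $M_j\to X$ and $X\to M_j$, inverse to each other through homotopies whose tracks have diameters tending to zero.

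Fix $x\in X$, points $x_j\in M_j$ converging to $x$, and a small $t>0$.
For $1\le k\le4$, let $R_k\subset X$ and $R_k^j\subset M_j$ be the open annuli around these points with radii $(5-k)t$ and $(5+k)t$.
The inclusions among the $R_k^j$ are homotopy equivalences, and $R_k^j\simeq S^{n-1}$.
By Proposition \ref{prop:fib}, the inclusions among the $R_k$ are also homotopy equivalences, and $R_k$ represents the link of $x$.
For large $j$, the above maps restrict to
\[R_1^j\to R_2\to R_3^j\to R_4,\]
and both compositions of two consecutive arrows are homotopic to the inclusions.
Hence all three arrows are homotopy equivalences, and the link of $x$ is $S^{n-1}$.

By Corollary \ref{cor:rec}, $X$ is a closed $n$-manifold.
The $\alpha$-approximation theorem states that a homotopy equivalence from a closed $n$-manifold to $X$, with sufficiently small control measured in $X$, is close to a homeomorphism; see \cite[Theorem 4.7]{LN22}.
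Thus $M_j$ is homeomorphic to $X$ for large $j$.
\end{proof}

\begin{rem}
Propositions \ref{prop:pt} and \ref{prop:fib} hold for every extendable space with strictly convex balls.
Thus such a space has an open dense manifold part, and its small spheres are ANRs with the homotopy type of the link.
Under curvature bounds, the corresponding results are in \cite{LN19,FGtop}.
\end{rem}

The strictness in \eqref{eq:conv} is used throughout, and it need not survive a Gromov--Hausdorff limit.
This leaves the following question.

\begin{ques}
In Corollary \ref{cor:lim}, can the assumption on $X$ be replaced by a common positive lower bound for the convexity radii of the $M_j$?
\end{ques}

\end{document}
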